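\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ang}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}

\title{Uniqueness and sharp rates in the fluid limit\\ of partial service queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider many-server queues with preemption and abandonment during service, where the service requirement $b$ and the patience $c$ of a task may be dependent. For the Last-Come-First-Served (LCFS) policy, Goldsztajn, Paganini and Ferragut showed that subsequential fluid limits solve a transport equation, and proved uniqueness for the null initial condition. We prove that the equation has exactly one solution for every admissible initial condition, and that the whole sequence converges. This follows from an $L^1$ contraction property of all priority rules under which service never improves the priority of a task. For these rules we obtain the fluid limit with time-varying arrivals and without densities. With Poisson input and $N$ servers, the normalized error in attained service up to time $t$ has mean at most $2te^{-N}N^N/N!$ for every law of $(b,c)$, and this constant is optimal. The state measure requires a further hypothesis: an initially empty LCFS queue with Poisson arrivals has a deterministic limit at every arrival rate if and only if $P(b=\beta<c)=0$ for all $\beta$. We also prove that LCFS, Earliest-Deadline-First and Least-Attained-Service asymptotically deliver the same service in the long run, task by task.
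\end{abstract}

\section{Introduction}

This paper concerns many-server queues in which a task can be preempted and can abandon while it is being served. Such \emph{partial service queues} model, for example, a parking lot with limited power for charging electric vehicles. Goldsztajn, Paganini and Ferragut \cite{GPF} studied them under the preemptive LCFS policy. They assume renewal arrivals, and a joint density for $(b,c)$ with a continuously differentiable survival function. Their main theorem says that the normalized states are tight and that every subsequential limit solves a transport equation with discontinuous feedback. They prove uniqueness for the null initial condition and leave the general case open. Convergence of the whole sequence was therefore known only for systems that start asymptotically empty.

We follow individual tasks instead of the state measure. Both the queue and its fluid model are described by the service that each task has attained, as a function of time. The main observation is that two ways of serving the same tasks, both respecting the priorities, can drift apart in $L^1$ only as fast as they waste or exceed the capacity. This gives uniqueness without any regularity. It also gives error bounds, because the fluid trajectories of the tasks in a finite system respect the priorities and use almost the right capacity.

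\subsection{Background and motivation}

Measure-valued fluid limits of many-server queues were established by Kaspi and Ramanan \cite{KR} for the First-Come-First-Served (FCFS) policy, and by Kang and Ramanan \cite{KangR} with abandonment. Atar, Biswas and Kaspi \cite{ABK} treated the nonpreemptive Earliest-Deadline-First (EDF) policy, using the measure-valued Skorohod map of Atar, Biswas, Kaspi and Ramanan \cite{ABKR}. In \cite{KangR,ABK}, service and patience times are independent and tasks do not abandon during service. Dependence has been handled for sharing policies by Gromoll, Robert and Zwart \cite{GRZ}, by Aveklouris, Vlasiou and Zwart \cite{AVZ}, and recently by Loeser \cite{L}.

The closest work is \cite{GPF}, which we extend in the following ways.
\begin{enumerate}
\item \emph{Uniqueness.} The transport equation of \cite{GPF} has exactly one solution for every admissible initial condition. The subsequential limit in \cite[Theorem 3.2]{GPF} thus becomes a law of large numbers.
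\item \emph{Policies and primitives.} The fluid limit holds for a class of preemptive rules that contains LCFS, FCFS, EDF and Least-Attained-Service (LAS). Arrivals may be time-varying, and no densities or moments of $(b,c)$ are needed. Convergence of the state measure requires a condition on atoms, which we show to be necessary for LCFS.
\item \emph{Rates.} We bound the error in attained service, with the optimal constant for Poisson input. For the state measure, the rate is $N^{-1/2}$ if the hazard rate of $b$ is bounded. If only its density is bounded, the rate is $N^{-1/4}$, and this cannot be improved.
\item \emph{Equivalence of policies.} Ferragut, Goldsztajn and Paganini \cite{FGP} observed, in postulated stationary fluid models, that EDF and LCFS give the same distribution of attained service at departure. To our knowledge, the same observation for LAS is also theirs. We prove a task-by-task version for the stochastic systems.
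\end{enumerate}
Our results do not cover rules under which service improves priority, such as shortest remaining processing time. Nor do they cover the model without abandonment during service, for which dependence between $b$ and $c$ is discussed by Moyal and Perry \cite{MP}.

Several ideas are borrowed. The contraction is in the spirit of the principle of Crandall and Tartar \cite{CT} that order-preserving, conservative maps are nonexpansive in $L^1$. Comparing particles with their limiting trajectories is the coupling method described by Sznitman \cite{Sz}. We remove randomness from a weak limit by the doubling argument of Yamada and Watanabe \cite{YW}. Section \ref{sub:prescribed} builds on the rescaling and duality method of \cite{GPF}. Finally, the recent preprint \cite{PF}, of which we have seen only an excerpt, obtains quantitative bounds for a charging station with state-dependent priorities. Instead of deriving measure-valued limits, it couples the station with a reference system that has a fixed cutoff. Our proof of item 4 is a comparison of the same kind, and we claim no novelty for that device.

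\subsection{Organization of the paper}

Section \ref{sec:model} describes the model and Section \ref{sec:results} states the results. The fluid limit is proved in Section \ref{sec:limit}, and the rates and their optimality in Section \ref{sec:rates}. Section \ref{sec:fluid} treats the transport equation and the long-term behavior. Appendix \ref{app} contains two auxiliary proofs.

\subsection{Notation and terminology}

We write $\R_+=[0,\infty)$ and $\ang{f}{\mu}=\int f\,d\mu$. Finite measures carry the weak topology, which on $\R_+^2$ is induced by the bounded-Lipschitz metric $d_{BL}$. We let $\cX$ be the set of nondecreasing $1$-Lipschitz functions on $\R_+$ that vanish at zero. It is compact and metrizable under locally uniform convergence. The plane is ordered lexicographically, and a \emph{lower set} is a subset that contains everything smaller than any of its points. By Stirling's formula,
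\[
\gamma_N:=\frac{2e^{-N}N^N}{N!}\le\sqrt{\frac{2}{\pi N}}.
\]

\section{Model description}\label{sec:model}

A task is a triple $z=(v,b,c)$ in $\cZ:=V\times(0,\infty)^2$, where $V$ is a Polish space. The \emph{type} $v$ contains what the scheduler knows about the task. It determines, through continuous nonnegative functions, the arrival time $a$, and the attained service $x_0$ and time in the system $y_0$ that the task brings with it. Tasks present at time zero have $a=0$. A task leaves when it has received $b$ further units of service or at time $a+c$, whichever comes first.

A \emph{priority rule} consists of continuous functions $p:V\to\R$ and $I:V\times\R_+^2\to\R$, with $I$ strictly increasing in its last variable. A task that has received $u$ units of service during $[0,t]$ has \emph{rank} $(p(v),I(v,t,u))$ at time $t$, and smaller ranks have priority. The following are examples.
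\begin{center}
\begin{tabular}{llll}
Rule & $p$ & $I$ & Copied into the type\\ \hline
LCFS & $y_0-a$ & $u$ & \\
FCFS & $a-y_0$ & $u$ & \\
LAS & $0$ & $x_0+u$ & \\
EDF & $a+c$ & $u$ & $c$\\
Least laxity first & $0$ & $a+c-t-(b-u)$ & $b$ and $c$
\end{tabular}
\end{center}

An \emph{input} is a Borel measure $\Lambda$ on $\cZ$ with $\Lambda(a\le t)<\infty$ for all $t$. A \emph{schedule} is a Borel map $z\mapsto\bx(z,\cdot)\in\cX$ such that
\begin{equation}\label{eq:feasible}
\bx(z,a)=0\quad\text{and}\quad \bx(z,t)=\bx(z,t\wedge(a+c))\le b\quad\text{for all }t.
\end{equation}
Here $\bx(z,t)$ is the service given to $z$ during $[0,t]$, and $\rk(z,t)$ denotes the resulting rank. The service rate and the departure time are
\[
r(z,t):=\limsup_{n\to\infty}n[\bx(z,t+1/n)-\bx(z,t)],\qquad D:=(a+c)\wedge\inf\{t:\bx(z,t)\ge b\}.
\]
The task is \emph{present} at time $t$ if $a\le t<D$; otherwise $r(z,t)=0$. For a set $A$ of tasks, let $Q_t(A)$ be the $\Lambda$-mass of the present tasks in $A$ and let $R_t(A):=\int_A r(z,t)\Lambda(dz)$. Then $R_t(A)\le Q_t(A)$. We omit $A$ when $A=\cZ$.

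\begin{definition}\label{def:solution}
A schedule is \emph{ordered} at time $t$ if, for $\Lambda\otimes\Lambda$-almost all $(z,z')$,
\begin{equation}\label{eq:ordered}
z\text{ is present and }\rk(z,t)<\rk(z',t)\quad\Longrightarrow\quad r(z,t)=1\ \text{ or }\ r(z',t)=0.
\end{equation}
Its \emph{defect} is $e_t:=|R_t-(1\wedge Q_t)|$. It is a \emph{solution} for $\Lambda$ if it is ordered and has zero defect at almost all times.
\end{definition}

The \emph{state} of a schedule is the measure $\bmu_t$ on $\R_+^2$ defined by
\[
\ang{\phi}{\bmu_t}:=\int\ind{a\le t<D}\,\phi\big(x_0+\bx(z,t),\,y_0+t-a\big)\Lambda(dz).
\]

The queue with $N$ unit-rate servers and tasks $z_i=(v_i,b_i,c_i)$ is the solution $\bx^N$ for the input $\Lambda^N:=N^{-1}\sum_i\delta_{z_i}$. Its state $\bmu^N$ is already normalized by $N$. If the numbers $p(v_i)$ are distinct, this solution simply serves the $N$ present tasks with the smallest $p$. For LCFS, $\bmu^N$ is therefore the process called $\bar\bmu^N$ in \cite{GPF}. Tasks of equal rank may share servers, as is usual under LAS.

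\subsection{Limiting regime and standing assumptions}

Let the tasks of the $N$th system be random, and let $\Lambda$ be a deterministic input. Our first assumption suffices for the convergence of attained service.

\begin{assumption}\label{ass:1}
The following properties hold.
\begin{enumerate}
\item[(a)] For each $T\ge0$, the restriction of $\Lambda^N$ to $\{a\le T\}$ converges weakly, in probability, to that of $\Lambda$.
\item[(b)] For each $q\in\R$, the boundary of $\{p=q\}$ is $\Lambda$-null.
\end{enumerate}
\end{assumption}

Part (b) holds if $p$ is constant or has no atoms under $\Lambda$. The second assumption is used for the state.

\begin{assumption}\label{ass:2}
We have $\Lambda(dz)=\alpha(dv)K(v,db,dc)$ for a probability kernel $K$, and the following properties hold.
\begin{enumerate}
\item[(a)] Given the types in the $N$th system, the $(b_i,c_i)$ are independent with laws $K(v_i,\cdot)$.
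\item[(b)] The map $v\mapsto K(v,\cdot)$ is weakly continuous at $\alpha$-almost every $v$.
\item[(c)] $\Lambda(a=t)=\Lambda(a+c=t)=0$ for all $t>0$.
\item[(d)] For $\alpha$-almost every $v$, we have $K(v,b=\beta<c)=0$ for all $\beta>0$.
\end{enumerate}
\end{assumption}

\begin{definition}[Standard model]\label{def:standard}
Fix a law $G$ on $(0,\infty)^2$. Let $S(x,y):=G(b>x,c>y)$, let $U$ be the open subset $\{S>0\}$ of $\R_+^2$, and let $V$ be the disjoint union of $U$ and $(0,\infty)$.
\begin{itemize}
\item A type $(x_0,y_0)\in U$ is an initial task. For it, $K$ is the law of $(b-x_0,c-y_0)$ under $G$, given $b>x_0$ and $c>y_0$.
\item A type $a\in(0,\infty)$ is an arrival at time $a$. For it, $x_0=y_0=0$ and $K=G$.
\end{itemize}
We impose Assumption \ref{ass:2}(a). The initial state $\bmu_0^N$ converges in probability to a finite measure $\mu_0$, carried by $U$, whose $y$-marginal has no atoms. For each $t$, the number of arrivals in $(0,t]$ divided by $N$ converges in probability to $A(t)$, where $A$ is a continuous function. The measure $\alpha$ equals $\mu_0$ on $U$ and $dA$ on $(0,\infty)$.
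\end{definition}

The model of \cite{GPF} has $A(t)=\lambda t$. That paper does not specify how the requirements of the initial tasks depend on the initial state, although the limit depends on this. The conditional law above is the one used in the proof of \cite[Lemma 4.2]{GPF}. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:standard}
In the standard model, suppose that $b$ has no atoms under $G$, or that there are no initial tasks. Then Assumption \ref{ass:1} holds for the five rules in the table. If also $G(b=\beta<c)=0$ for all $\beta$, then Assumption \ref{ass:2} holds for LCFS, FCFS and LAS.
\end{lemma}

For EDF the patience belongs to the type, so Assumption \ref{ass:2} becomes a condition on the law of $b$ given $c$.

\section{Statements of main results}\label{sec:results}

\subsection{Measure-valued fluid limit}

\begin{theorem}\label{thm:wellposed}
For every priority rule and every input $\Lambda$ there is a solution $\bx$, unique up to a $\Lambda$-null set of tasks.
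\end{theorem}

We denote the state of this solution by $\bmu$.

\begin{theorem}\label{thm:limit}
Fix a priority rule and $T\ge0$, and suppose that Assumption \ref{ass:1} holds.
\begin{enumerate}
\item[(a)] For each bounded continuous $f$ on $\cZ\times C[0,T]$,
\[
\int_{\{a\le T\}}f\big(z,\bx^N(z,\cdot)\big)\Lambda^N(dz)\longrightarrow\int_{\{a\le T\}}f\big(z,\bx(z,\cdot)\big)\Lambda(dz)\quad\text{in probability}.
\]
\item[(b)] If Assumption \ref{ass:2} also holds, then $t\mapsto\bmu_t$ is continuous and
\[
\sup_{t\le T}d_{BL}(\bmu^N_t,\bmu_t)\longrightarrow0\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

\subsection{Rates of convergence}

Fix $t\ge0$, and measure the noise in the input by
\[
\Delta_N:=\sup_f E\left|\ang{f}{\Lambda^N}-\ang{f}{\Lambda}\right|,
\]
where $f:\cZ\to[0,1]$ ranges over the Borel functions that vanish on $\{a>t\}$. We call the input \emph{Poisson} if the tasks form a Poisson point process with intensity $N\Lambda$. In that case $\Delta_N\le(\Lambda(a\le t)/N)^{1/2}$. Renewal arrivals give the same order, by the following lemma, proved in Appendix \ref{app}.

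\begin{lemma}\label{lem:renewal}
In the standard model, let the arrival times be $\zeta_i/N$, where $(\zeta_i)$ is a renewal sequence whose increments have a density, mean $1/\lambda$ and finite variance. Let the initial types be $\lfloor N\mu_0(U)\rfloor$ independent samples from $\mu_0/\mu_0(U)$. Then $E[\Lambda^N]\ll\Lambda$ and $\Delta_N=O(N^{-1/2})$.
\end{lemma}

\begin{theorem}\label{thm:rate}
Fix any priority rule and any input $\Lambda$, and suppose that $E[\Lambda^N]\ll\Lambda$.
\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{eq:rate}
E\left[\sup_{s\le t}\frac1N\sum_i\left|\bx^N(z_i,s)-\bx(z_i,s)\right|\right]\le t\Delta_N.
\end{equation}
For Poisson input, the left-hand side is also at most $t\gamma_N$.
\item[(b)] Suppose that Assumption \ref{ass:2}(a) holds, and that $S_v(u):=K(v,b>u,c>t-a)$ is absolutely continuous in $u$ for all $v$ with $a\le t$. Let $m_N:=E[\Lambda^N(a\le t)]$. Then every $1$-Lipschitz $\phi:\R_+^2\to[0,1]$ satisfies
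\[
E\left|\ang{\phi}{\bmu^N_t-\bmu_t}\right|\le(1+t)\Delta_N+
\begin{cases}
Ht\Delta_N&\text{if }-S_v'\le HS_v\text{ for all such }v,\\
(2Lm_Nt\Delta_N)^{1/2}&\text{if }-S_v'\le L\text{ for all such }v.
\end{cases}
\]
\end{enumerate}
\end{theorem}

In the standard model, the first case applies if $-\partial_xS\le HS$. The second applies if there are no initial tasks and $b$ has a density bounded by $L$. The next theorem shows that the constant $\gamma_N$, the condition on atoms and the exponent in the second case are all sharp.

\begin{theorem}\label{thm:sharp}
Consider LCFS with Poisson input.
\begin{enumerate}
\item[(a)] For each $N$ and $t$, the supremum over $\Lambda$ of the left-hand side of \eqref{eq:rate} equals $t\gamma_N$.
\end{enumerate}
Now take the standard model with no initial tasks and arrival rate $\lambda N$.
\begin{enumerate}
\item[(b)] The process $\bmu^N$ has a deterministic limit for every $\lambda>0$ if and only if $G(b=\beta<c)=0$ for all $\beta$. More precisely, suppose that $G(b=\beta<c)>0$, $\lambda E[b\wedge c\wedge\beta]=1$ and $T>\beta$. Then no subsequence of $\bmu_T^N(\R_+^2)$ converges in probability to a constant.
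\item[(c)] If $b$ is uniform on $(0,1)$, $c>2$ and $\lambda=2$, then
\[
\liminf_{N\to\infty}N^{1/4}E\left|\bmu_2^N(\R_+^2)-\bmu_2(\R_+^2)\right|>0.
\]
\end{enumerate}
\end{theorem}

\subsection{Limiting transport equation and long-term behavior}

We recall \cite[Definition 3.1]{GPF}. Suppose that $G$ has a density and that $S$ is continuously differentiable. Let $(h^x,h^y):=-\nabla\log S$ on $U$, and zero elsewhere. A c\`adl\`ag function $\bmu$ with values in the finite nonnegative measures on $\R_+^2$ solves the \emph{fluid problem} if the following hold for all $t$.
\begin{enumerate}
\item[(F1)] $\bmu_t$ is carried by $U$, and its $y$-marginal is absolutely continuous.
\item[(F2)] $\int_0^t\ang{\rho_sh^x+h^y}{\bmu_s}ds<\infty$.
\item[(F3)] For all $\varphi\in C_c^1(\R_+^3)$,
\[
\ang{\varphi_t}{\bmu_t}=\ang{\varphi_0}{\bmu_0}+\lambda\int_0^t\varphi_s(0,0)ds+\int_0^t\ang{\big(\partial_s+\rho_s\partial_x+\partial_y-\rho_sh^x-h^y\big)\varphi_s}{\bmu_s}ds.
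\]
\end{enumerate}
Here $\rho_s(y):=\ind{y\le\vartheta(s)}$, and the threshold is given by the feedback
\begin{equation}\label{eq:feedback}
\vartheta(s)=\inf\{y\ge0:\bmu_s(\R_+\times[0,y])\ge1\}.
\end{equation}

\begin{theorem}\label{thm:transport}
For every finite measure $\mu_0$ that satisfies (F1), the fluid problem has exactly one solution with $\bmu_0=\mu_0$. It is the LCFS state of the standard model with $A(t)=\lambda t$, and so it is the limit of $\bmu^N$ in Theorem \ref{thm:limit}(b). If $\bnu$ is the solution with null initial condition, then $\bmu_t-\bnu_t$ is a nonnegative measure whose total mass is at most
\[
\int_U\frac{S(x,y+t)}{S(x,y)}\,\mu_0(dx,dy),
\]
which tends to zero as $t\to\infty$.
\end{theorem}

The last assertion removes the extra hypothesis used for underloaded systems in \cite[Proposition 5.16]{GPF}. In our final result $G$ is again arbitrary, and time goes to infinity before $N$ does.

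\begin{theorem}\label{thm:longrun}
Consider an initially empty queue under LCFS, EDF or LAS. Let the arrival times be $a_i=\zeta_i/N$, where $(\zeta_i)$ is a renewal sequence with positive increments of mean $1/\lambda$. Let the $(b_i,c_i)$ be independent samples from $G$, independent of the arrivals. Put
\[
y_*:=\inf\{y\ge0:\lambda E[b\wedge c\wedge y]\ge1\}\in(0,\infty],
\]
let $s_i$ be the service that task $i$ has attained when it leaves, and define
\[
\mathcal E_N:=\limsup_{t\to\infty}\frac{1}{\lambda Nt}E\sum_{i:\,a_i+c_i\le t}\left|s_i-b_i\wedge c_i\wedge y_*\right|.
\]
Then $\mathcal E_N\to0$ as $N\to\infty$. For Poisson arrivals, $\mathcal E_N\le\gamma_N/\lambda$ for all $N$.
\end{theorem}

The sum has about $\lambda Nt$ terms, so $\mathcal E_N$ is the long-run error per task.

\section{Proof of the fluid limit}\label{sec:limit}

\subsection{Outline of the proof}

We first prove the contraction, which gives uniqueness. We then encode ranks by real numbers and express Definition \ref{def:solution} through inequalities that survive weak limits. This gives both existence and Theorem \ref{thm:limit}(a). The state requires more work, because a task with almost no remaining service may stay in the system for a long time. We show that such tasks are rare by comparing each task with a copy that does not leave.

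\subsection{Contraction}

\begin{proposition}\label{prop:contraction}
Let $\bx$ and $\bx'$ be schedules for the same input, both ordered at almost all times in $[0,t]$, with defects $e$ and $e'$. Then
\[
\int|\bx(z,t)-\bx'(z,t)|\,\Lambda(dz)\le\int_0^t(e_s+e'_s)\,ds.
\]
\end{proposition}

\begin{proof}
Primes refer to the schedule $\bx'$. Put $d:=\bx-\bx'$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. By Fubini's theorem, for almost every $s$ we thus have $r=r'$ almost everywhere on $\{d(\cdot,s)=0\}$. Also, the left-hand side equals $\int_0^t\Gamma_s\,ds$, where
\[
\Gamma_s:=\int\operatorname{sgn}(d)\,(r-r')\,d\Lambda.
\]
Fix such an $s$ at which both schedules are ordered, and omit it from the notation. The integrand is positive only on the sets
\[
B_+:=\{d>0,\ r>r'\}\quad\text{and}\quad B_-:=\{d<0,\ r<r'\}.
\]

We claim that one of them is null. Otherwise, there are $z\in B_+$ and $w\in B_-$ for which \eqref{eq:ordered} holds in both orders and for both schedules. Since $r'(w)>0$, task $w$ is present under $\bx'$. It has less service under $\bx$, so it is present under $\bx$ too. Now $r(w)<1$ and $r(z)>0$ give $\rk(z)\le\rk(w)$. Symmetrically, $\rk'(w)\le\rk'(z)$. Ranks increase strictly with service, so
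\[
\rk(z)\le\rk(w)<\rk'(w)\le\rk'(z)<\rk(z),
\]
a contradiction.

By symmetry, assume that $\Lambda(B_+)=0$. Then
\[
\Gamma=R'-R+2\int_{\{d>0\}}(r-r')\,d\Lambda\le R'-R.
\]
The tasks of $B_-$ are present under $\bx$, so we also have $\Gamma\le\int_{B_-}(1-r)\,d\Lambda\le Q-R$. Therefore
\[
\Gamma\le (R'\wedge Q)-R\le(R'-1)^++(1\wedge Q)-R\le e'+e.\qedhere
\]
\end{proof}

In particular, solutions are unique. We will use two further consequences.

First, the proposition applies to the type space $V\times V'$, where $V'$ is a Polish space of labels ignored by the rule.

Second, a solution for the restriction of $\Lambda$ to $\{a\le T\}$, extended by zero, is ordered and has zero defect for $\Lambda$ almost everywhere on $[0,T]$. Hence the solutions for these restrictions are consistent and patch together into a solution for $\Lambda$. On a bounded time interval we may therefore assume that all inputs are finite. We do so in the rest of this section, and we discard the trivial case $\Lambda=0$.

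\subsection{Scores}

The next identity says that high-priority tasks receive all the service that they can absorb.

\begin{lemma}\label{lem:levels}
For a solution and almost every $t$, every lower set $\mathcal L$ satisfies
\[
R_t(\rk\in\mathcal L)=1\wedge Q_t(\rk\in\mathcal L).
\]
\end{lemma}

\begin{proof}
If almost every present task with rank in $\mathcal L$ has rate one, then $Q_t(\rk\in\mathcal L)=R_t(\rk\in\mathcal L)\le1$. Otherwise $R_t<Q_t$, so $R_t=1$, and \eqref{eq:ordered} gives $r=0$ almost everywhere on $\{\rk\notin\mathcal L\}$. Then $1=R_t(\rk\in\mathcal L)\le Q_t(\rk\in\mathcal L)$.
\end{proof}

Let $F(q):=\Lambda(p\le q)$, and call $q$ an \emph{atom} if $F$ jumps at $q$. Fix an increasing homeomorphism $\chi:\R\to(0,1)$, and define the \emph{score}
\[
J(v,t,u):=F(p(v)-)+[F(p(v))-F(p(v)-)]\,\chi(I(v,t,u)).
\]
It has the following properties.
\begin{enumerate}
\item[(J1)] The score is a nondecreasing function of the rank. Two different ranks can have the same score only if neither first coordinate is an atom.
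\item[(J2)] For each $\kappa$, the tasks such that $p$ is not an atom and $F(p)=\kappa$ form a null set. Indeed, the interval $\{F=\kappa\}$ can carry mass only at its left endpoint. So for $\Lambda\otimes\Lambda$-almost all pairs of tasks, a strictly smaller rank always means a strictly smaller score.
\item[(J3)] Under Assumption \ref{ass:1}(b), for almost every task, $v_n\to v$ implies that $J(v_n,\cdot,\cdot)\to J(v,\cdot,\cdot)$ locally uniformly. Indeed, almost everywhere, either $F$ is continuous at $p(v)$ or $p$ is constant near $v$.
\end{enumerate}

Let $[\tau]:=h\lfloor\tau/h\rfloor$ if $h>0$, and $[\tau]:=\tau$ if $h=0$. A schedule for a finite input $\Lambda'$ is \emph{$h$-greedy} if $R_\tau\le1$ for almost all $\tau$ and, for all $s<t$ and $\kappa\in\R$,
\begin{equation}\label{eq:greedy}
\int\!\!\int_s^t\ind{J(v,[\tau],\bx(z,[\tau]))\le\kappa}\,r(z,\tau)\,d\tau\,\Lambda'(dz)\ge\int_s^t1\wedge Q_{[\tau]}(J<\kappa)\,d\tau-h\Lambda'(\cZ).
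\end{equation}
Here $Q$ and $R$ refer to $\Lambda'$, while $J$ is always built from $\Lambda$. By (J1) and Lemma \ref{lem:levels}, every solution for $\Lambda'$ is $0$-greedy.

\subsection{Characterization of subsequential limits}

The \emph{graph measure} of a schedule is the image of its input under the map $z\mapsto(z,\bx(z,\cdot))\in\cZ\times\cX$.

\begin{proposition}\label{prop:closure}
Let $\Lambda$ satisfy Assumption \ref{ass:1}(b). Suppose that $\Lambda^n\to\Lambda$ weakly, $h_n\to0$ and $\bx^n$ is $h_n$-greedy for $\Lambda^n$. Then $\Lambda$ has a solution, and the graph measures $\Pi^n$ of $\bx^n$ converge weakly to its graph measure.
\end{proposition}

\begin{proof}
The first marginals converge and $\cX$ is compact, so $(\Pi^n)$ is relatively compact. Let $\Pi$ be the limit of a subsequence. Its first marginal is $\Lambda$, and it is carried by the closed set of pairs $(z,\xi)$ such that $\xi$ satisfies \eqref{eq:feasible}. We regard $\Pi$ as an input whose tasks carry the label $\xi$, and we regard $\xi$ as a schedule for it. We first show that this schedule is a solution. The bound $\int[\xi(t)-\xi(s)]\,d\Pi^n\le t-s$ passes to the limit, so $R_\tau\le1$ almost everywhere.

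After normalizing the total masses, which converge, Skorohod's theorem gives random elements $(z_n,\xi_n)\to(z,\xi)$ with laws proportional to $\Pi^n$ and $\Pi$. Let $f$ be bounded and continuous. By (J3), almost surely $f(J(v_n,[\tau],\xi_n([\tau])))$ converges uniformly on $[s,t]$ to the continuous function $f(J(v,\tau,\xi(\tau)))$. Moreover, $d\xi_n\to d\xi$ weakly on $[s,t]$. Bound the indicator in \eqref{eq:greedy} by such an $f$, let $n\to\infty$, and then let $f$ decrease to the indicator. This shows that the limit superior of the left-hand side is at most $\int_s^tR_\tau(J\le\kappa)\,d\tau$.

On the other hand, the strict inequalities
\[
a<\tau<a+c,\qquad\xi(\tau)<b,\qquad J(v,\tau,\xi(\tau))<\kappa
\]
almost surely imply the same inequalities for $(z_n,\xi_n,[\tau])$ when $n$ is large. Also, $\Lambda(a=\tau)=0$ for all but countably many $\tau$. Fatou's lemma therefore yields
\[
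\int_s^tR_\tau(J\le\kappa)\,d\tau\ge\int_s^t1\wedge Q_\tau(J<\kappa)\,d\tau.
\]
For almost every $\tau$, the integrands are then ordered for all rational $\kappa$. We take increasing limits in $\kappa$, and use $R_\tau(A)\le1\wedge Q_\tau(A)$ for the reverse inequality, to get
\[
R_\tau(J<\kappa)=1\wedge Q_\tau(J<\kappa)\quad\text{for all }\kappa\in(-\infty,\infty].
\]
The case $\kappa=\infty$ says that the defect is zero. For each rational $\kappa$, either almost every present task with $J<\kappa$ has rate one, or almost every task with $J\ge\kappa$ has rate zero. By (J2), the schedule is ordered. Hence it is a solution.

Now write $\Pi(dz,d\xi)=\Lambda(dz)\pi_z(d\xi)$, and consider the input $\Lambda(dz)\pi_z(d\xi)\pi_z(d\xi')$. Both $\xi$ and $\xi'$ are solutions for it, so they agree almost everywhere by Proposition \ref{prop:contraction}. Thus almost every $\pi_z$ is a point mass, and $\Pi$ is the graph measure of a solution for $\Lambda$. By uniqueness, $\Pi$ does not depend on the subsequence.
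\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}]
Only existence remains. Give $V$ the topology of the disjoint union of the countably many closed sets $\{p=q\}$, with $q$ an atom, and of the remaining $G_\delta$ set. This topology is Polish, has the same Borel sets, and makes Assumption \ref{ass:1}(b) true.

Fix $h>0$. At each time $jh$, allocate rate one to the present tasks with score below some level, a common rate in $[0,1]$ to those at that level, and rate zero to the rest. Choose the level and the common rate so that the total is $1\wedge Q_{jh}$. Each task keeps its rate until time $(j+1)h$ or until it leaves. The rate allocated to the tasks with score at most $\kappa$ is $1\wedge Q_{jh}(J\le\kappa)$. Over its whole stay, a task leaves at most $h$ units of allocated service unused. So the schedule is $h$-greedy, and Proposition \ref{prop:closure} applies with $\Lambda^n=\Lambda$.
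\end{proof}

For finitely many tasks, this construction only compares ranks and converges as $h\to0$. Hence $\bx^N$ is a measurable function of the tasks.

\begin{proof}[Proof of Theorem \ref{thm:limit}(a)]
Restrict the inputs to $\{a\le T\}$. Every subsequence has a further subsequence along which $\Lambda^N\to\Lambda$ almost surely. Apply Proposition \ref{prop:closure} with $h_n=0$ along it.
\end{proof}

\subsection{Potential service}

The next two lemmas show that, until a task leaves, its trajectory does not depend on its own $(b,c)$ except through its type.

\begin{lemma}\label{lem:structure}
Let $\bx$ be the solution for $\Lambda$. There are a Borel set $\cZ_0$ of full measure and a Borel map $X:V\to\cX$ such that the following hold for all $z,z'\in\cZ_0$.
\begin{enumerate}
\item[(a)] The implication \eqref{eq:ordered} holds for almost every $t$.
\item[(b)] For almost every $t$ such that $Q_t\le1$ and $z$ is present, $r(z,t)=1$.
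\item[(c)] $\bx(z,t)=b\wedge X(v,t\wedge(a+c))$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta(t):=\inf\{\kappa:Q_t(J\le\kappa)>1\}$. This is a Borel function, and it is infinite when $Q_t\le1$. We have $Q_t(J<\theta(t))\le1$, and $Q_t(J<\kappa)>1$ for $\kappa>\theta(t)$. By Lemma \ref{lem:levels}, (J2) and Fubini's theorem, each $z$ in a Borel set $\cZ_0$ of full measure satisfies the following for almost every $t$:
\begin{itemize}
\item if $z$ is present and $J<\theta(t)$, then $r=1$;
\item if $J>\theta(t)$, then $r=0$;
\item if $J=\theta(t)$, then $p(v)$ is an atom.
\end{itemize}
This gives (b). If \eqref{eq:ordered} failed at a time when these hold for $z$ and $z'$, then their scores would satisfy $\theta(t)\le J\le J'\le\theta(t)$. Both values of $p$ would be atoms, contradicting (J1). This gives (a).

Consider two tasks in $\cZ_0$ of the same type. By (a), while both are present, the one with less service has at least the rate of the other, at almost all times. So their trajectories coincide until one of them leaves.

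Disintegrate $\Lambda$ as $\alpha(dv)K(v,\cdot)$, and let $X(v,t)$ be the $K(v,\cdot)$-essential supremum of $\bx((v,b,c),t)$. Then $v\mapsto X(v,\cdot)$ is a Borel map into $\cX$. Remove two null sets from $\cZ_0$: the tasks whose type $v$ is such that the $v$-section of $\cZ_0$ has $K(v,\cdot)$-measure less than one, and the tasks with $\bx(z,t)>X(v,t)$ for some rational $t$. For a remaining task, $\bx(z,\cdot)\le X(v,\cdot)$. For $t\le D$, the previous paragraph shows that almost all tasks of type $v$ have service at most $\bx(z,t)$. Hence $\bx(z,t)=X(v,t)$ for $t\le D$, which gives (c).
\end{proof}

\begin{lemma}\label{lem:cavity}
Fix $T$, and let $X_i^N$ be the trajectory of task $i$ in the $N$th system after $(b_i,c_i)$ is replaced by $(T+1,T+1)$, with all types unchanged. Then
\[
\bx^N(z_i,t)=b_i\wedge X_i^N(t\wedge(a_i+c_i))\quad\text{for }t\le T.
\]
Under Assumption \ref{ass:2}(a), the law of $(b_i,c_i)$ given $X_i^N$ and all the types is $K(v_i,\cdot)$.
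\end{lemma}

\begin{proof}
Label the tasks by their indices. Let $\tau$ be the minimum of $T$, $a_i+c_i$ and the first time at which $X_i^N$ reaches $b_i$. The modified solution, stopped at $\tau$, is a schedule for the original input. It is ordered and has zero defect almost everywhere on $[0,\tau]$. By Proposition \ref{prop:contraction}, it agrees with $\bx^N$ there, and task $i$ leaves at $\tau$ if $\tau<T$. The last claim holds because $X_i^N$ is a function of the types and of the $(b_j,c_j)$ with $j\ne i$.
\end{proof}

\subsection{Departure times}

\begin{proof}[Proof of Theorem \ref{thm:limit}(b)]
Restrict the inputs to $\{a\le T\}$. Since $T$ is arbitrary, it suffices to prove the claims on compact subsets of $[0,T)$. Let $\Pi^N$ and $\Pi$ be the graph measures, and let $\alpha^N$ be the marginal of $\Lambda^N$ on $V$.

\emph{Step 1: $\Lambda(D=t)=0$ for all $t$.} This is clear for $t=0$. If $D=t>0$ and $a+c\ne t$, then Lemma \ref{lem:structure}(c) gives $b=X(v,t)\le t-a<c$ almost everywhere. Now use parts (c) and (d) of Assumption \ref{ass:2}. In particular, $\bmu$ is continuous by dominated convergence.

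\emph{Step 2: $(Q_t^N-Q_t)^+\to0$ in probability for each $t\in(0,T)$.} Fix $\delta>0$, and let $W^N$ be the mass of the present tasks with $\bx^N(z,t)>b-\delta$. Then
\[
Q_t^N\le\Pi^N\big(a\le t\le a+c,\ \xi(t)\le b-\delta\big)+W^N.
\]
The set in the first term is closed, and its $\Pi$-measure is at most $Q_t$ by Assumption \ref{ass:2}(c). Since $\Pi^N\to\Pi$ in probability, it remains to bound $W^N$.

A task counted in $W^N$ has $c_i>t-a_i$ and $X_i^N(t)<b_i<X_i^N(t)+\delta$, where $X_i^N(t)\le t-a_i$. By Lemma \ref{lem:cavity}, the mean of $W^N$ given the types is at most $\ang{w_\delta}{\alpha^N}$, where
\[
w_\delta(v):=\max_{j\in\mathbb Z:\ 0\le j\delta\le t-a}K\big(v,\ j\delta\le b\le(j+2)\delta,\ c\ge t-a\big)
\]
and an empty maximum is zero. All these constraints are closed, so $w_\delta$ is upper semicontinuous at each continuity point of $K$. The Portmanteau theorem and the conditional Markov inequality give
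\[
\limsup_{N\to\infty}P(W^N>\eta)\le\ang{w_\delta}{\alpha}/\eta\quad\text{for all }\eta>0.
\]
If $w_\delta(v)$ does not tend to zero with $\delta$, then compactness gives $\beta\le t-a$ such that $K(v,b=\beta,c\ge t-a)>0$. This event is contained in $\{b=\beta<c\}\cup\{a+c=t\}$, so such types form an $\alpha$-null set. Hence $\ang{w_\delta}{\alpha}\to0$, which completes the step.

\emph{Step 3: conclusion.} The variables $Q_t^N$ are bounded by $\Lambda^N(\cZ)$, which is bounded in probability. By Step 2, $\int_0^T(Q_t^N-Q_t)^+dt\to0$ in probability. Every subsequence thus has a further subsequence along which this limit, $\Pi^N\to\Pi$ and $\Lambda^N(a=0)\to\Lambda(a=0)$ hold almost surely. Fix such a realization, and take $(z_N,\xi_N)\to(z,\xi)$ from Skorohod's theorem, as in Proposition \ref{prop:closure}. Probabilities now refer to this representation.

The departure time is lower semicontinuous in $(z,\xi)$, because $\{D>t\}=\{t<a+c,\ \xi(t)<b\}$ is open. Also,
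\[
\int_0^TQ_t\,dt=\int(D\wedge T-a)\,d\Pi,
\]
and likewise for each $N$. So $D_N\wedge T$ has limit inferior at least $D\wedge T$ almost surely, while its mean has limit superior at most the mean of $D\wedge T$. These variables are bounded, so $D_N\wedge T\to D\wedge T$ in probability.

Let $t_N\to t<T$. By Step 1, $\ind{t_N<D_N}\to\ind{t<D}$ in probability. We also have $\ind{a_N\le t_N}\to\ind{a\le t}$ in probability. For $t>0$ this follows from Assumption \ref{ass:2}(c). For $t=0$, the limit superior is at most $\ind{a=0}$ almost surely, while $P(a_N\le t_N)\ge P(a_N=0)\to P(a=0)$. Finally, $\xi_N(t_N)\to\xi(t)$. Hence $\bmu^N_{t_N}\to\bmu_t$ weakly. Since $(t_N)$ is arbitrary and $\bmu$ is continuous, the convergence is locally uniform on $[0,T)$.
\end{proof}

\section{Proofs of the rates of convergence}\label{sec:rates}

\subsection{Upper bounds}

We first record a bound for Poisson input. If $0\le f\le1$ and $m:=\ang{f}{\Lambda}\le1$, then
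\begin{equation}\label{eq:poisson}
E\left|\ang{f}{\Lambda^N}-m\right|\le\frac{E|\mathcal P(Nm)-Nm|}{N}\le\frac{E|\mathcal P(N)-N|}{N}=\gamma_N,
\end{equation}
where $\mathcal P$ is a unit-rate Poisson process. For the first inequality, keep each task $z_i$ independently with probability $f(z_i)$. The number kept is Poisson with mean $Nm$, and its conditional mean is $N\ang{f}{\Lambda^N}$, so Jensen's inequality applies. The second inequality holds because $|\mathcal P(s)-s|$ is a submartingale. For the equality, let $p_k:=P(\mathcal P(N)=k)$. Then $(N-k)p_k=N(p_k-p_{k-1})$, so $E|\mathcal P(N)-N|=2\sum_{k\le N}(N-k)p_k=2Np_N$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Restrict the inputs to $\{a\le t\}$. Almost surely, all the tasks lie in the set $\cZ_0$ of Lemma \ref{lem:structure}. The fluid solution $\bx$ is then a schedule for $\Lambda^N$ that is ordered at almost all times. Let $\hat Q$, $\hat R$, $\hat e$ and $\hat\bmu$ refer to this schedule and this input.

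If $Q_s\le1$, then $\hat R_s=\hat Q_s$ by Lemma \ref{lem:structure}(b), and so $\hat e_s=(\hat R_s-1)^+$. If $Q_s>1$, then $R_s=1$, and $\hat R_s\le\hat Q_s$ gives $\hat e_s\le|\hat R_s-1|$. Thus, for almost every $s$,
\[
\hat e_s\le|\hat R_s-R_s|=\left|\ang{r(\cdot,s)}{\Lambda^N}-\ang{r(\cdot,s)}{\Lambda}\right|.
\]
The function $r(\cdot,s)$ is deterministic. The right-hand side therefore has mean at most $\Delta_N$, and at most $\gamma_N$ for Poisson input by \eqref{eq:poisson}. Proposition \ref{prop:contraction}, applied to $\bx^N$ and $\bx$, proves (a).

For (b), we have $E|\ang{\phi}{\hat\bmu_t-\bmu_t}|\le\Delta_N$ and
\[
\left|\ang{\phi}{\bmu_t^N-\hat\bmu_t}\right|\le\frac1N\sum_i|\bx^N(z_i,t)-\bx(z_i,t)|+M,
\]
where $M$ is the mass of the tasks present at time $t$ under exactly one of the two schedules. It remains to bound $E[M]$.

Let $\ell_i\le u_i$ be the numbers $X_i^N(t)$ and $X(v_i,t)$ in increasing order. Condition on the types and $X_i^N$, and use Lemmas \ref{lem:structure}(c) and \ref{lem:cavity}. Task $i$ is counted in $M$ with probability $q_i:=S_{v_i}(\ell_i)-S_{v_i}(u_i)$. The mean of $|\bx^N(z_i,t)-\bx(z_i,t)|$ is at least
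\[
g_i:=\int\ind{c>t-a_i}(b\wedge u_i-b\wedge\ell_i)\,K(v_i,db,dc)=\int_{\ell_i}^{u_i}S_{v_i}(u)\,du.
\]
By (a), $E[N^{-1}\sum_ig_i]\le t\Delta_N$. In the first case $q_i\le Hg_i$, so $E[M]\le Ht\Delta_N$. In the second case, $u_i-\ell_i\ge q_i/L$ and $S_{v_i}(u)\ge q_i-L(u-\ell_i)$ for $u\ge\ell_i$, so $g_i\ge q_i^2/(2L)$. The Cauchy--Schwarz inequality then gives $E[M]\le(2Lm_Nt\Delta_N)^{1/2}$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $\Lambda$ have total mass $m>1$, with $a=x_0=0$, $b=c=t+1$ and $y_0$ distributed according to Lebesgue measure on $[0,m]$. During $[0,t]$, the fluid solution serves the tasks with $y_0\le1$, of which there are $\mathcal P(N)$. The queue serves the youngest $N\wedge\mathcal P(Nm)$ tasks. So the left-hand side of \eqref{eq:rate} equals $tN^{-1}E|\mathcal P(N)-(N\wedge\mathcal P(Nm))|$, which tends to $t\gamma_N$ as $m\to\infty$.
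\end{proof}

For the other two parts, fix $T>\beta>0$ with $\lambda E[b\wedge c\wedge\beta]=1$. Let $\eps:=(128\lambda T/N)^{1/2}$, with $N$ large enough that $\eps<1$. Define
\[
Y(y):=\frac1N\#\{i:a_i\le T<a_i+c_i,\ b_i>(T-a_i)\wedge y\}.
\]
This would be the mass present at time $T$ if every task were served exactly until age $y$. It has variance at most $\lambda T/N$ and mean $m(y):=\lambda\int_0^TS(u\wedge y,u)\,du$. For $\beta'<\beta$,
\begin{equation}\label{eq:gap}
m(\beta')-m(\beta)\ge\lambda\int_\beta^TG(\beta'<b\le\beta,\ c>u)\,du.
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $\beta'\in(0,\beta)$ satisfy $\lambda E[b\wedge c\wedge\beta']\ge1-\eps/4$. Then each of the events $\{Q_T^N\le Y(\beta)\}$ and $\{Q_T^N\ge Y(\beta')\}$ has probability at least $p_0:=e^{-128\lambda^2T^2}/4$.
\end{lemma}

\begin{proof}
Let $Z_y(t):=N^{-1}\#\{i:a_i\le t<a_i+b_i\wedge c_i\wedge y\}$, and consider the events
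\[
A_-:=\{Z_\beta<1\text{ on }[0,T]\},\qquad A_+:=\{Z_{\beta'}\ge1\text{ on }[\beta',T]\}.
\]

On $A_-$, and up to time $T$, every task is served without interruption until it leaves or reaches age $\beta$. This follows by induction from the last arrival backwards. If the claim holds for the tasks that arrive after task $i$, and task $i$ has age less than $\beta$ at time $t$, then all younger tasks that are present are counted in $Z_\beta(t)$. There are fewer than $N$ of them, so task $i$ is served if present. Hence $Q_T^N\le Y(\beta)$ on $A_-$.

Every task counted in $Z_{\beta'}(t)$ is present at time $t$ and has age less than $\beta'$. So on $A_+$ no task of age at least $\beta'$ is served before time $T$. Hence $Q_T^N\ge Y(\beta')$ on $A_+$.

Let $P_\pm$ be the law of the tasks arriving in $[0,T]$ when $\lambda$ is replaced by $\lambda(1\pm\eps)$. Under $P_\pm$, the process $NZ_y$ is the difference of two Poisson counting processes whose means at time $T$ are at most $2\lambda NT$. Apply Kolmogorov's maximal inequality to each, at level $N\eps/4$. This shows that $Z_y$ stays within $\eps/2$ of its mean on $[0,T]$ with probability at least $1-64\lambda T/(N\eps^2)=1/2$.

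The mean of $Z_y(t)$ is $\lambda(1\pm\eps)E[b\wedge c\wedge y\wedge t]$. Under $P_-$ and for $y=\beta$, it is at most $1-\eps$. Under $P_+$ and for $t\ge y=\beta'$, it is at least $(1+\eps)(1-\eps/4)\ge1+\eps/2$. Therefore $P_\pm(A_\pm)\ge1/2$. The likelihood ratio $dP_\pm/dP$ has second moment $e^{\lambda NT\eps^2}=e^{128\lambda^2T^2}$ under $P$. The Cauchy--Schwarz inequality gives $P(A_\pm)\ge p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b) and (c)]
Sufficiency in (b) follows from Lemma \ref{lem:standard} and Theorem \ref{thm:limit}(b). For necessity, take $\beta':=\beta-\eps/(4\lambda)$ in Lemma \ref{lem:tilt}. By \eqref{eq:gap},
\[
m(\beta')-m(\beta)\ge\eta:=\lambda\int_\beta^TG(b=\beta,c>u)\,du>0.
\]
By Chebyshev's inequality, each of the events $\{Q_T^N\le m(\beta)+\eta/3\}$ and $\{Q_T^N\ge m(\beta)+2\eta/3\}$ has probability at least $p_0-o(1)$. Since $Q_T^N=\bmu_T^N(\R_+^2)$, this proves (b).

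For (c), take $\beta=1$, $T=2$ and $\beta':=1-\sqrt\eps/2$. Then $\lambda E[b\wedge c\wedge\beta']=1-(1-\beta')^2=1-\eps/4$. Since $\lambda E[b]=1$, the fluid solution serves every present task, and $\bmu_2(\R_+^2)=m(1)=1$. By \eqref{eq:gap}, $m(\beta')\ge1+\sqrt\eps$. Lemma \ref{lem:tilt} and Chebyshev's inequality give $P(Q_2^N\ge1+\sqrt\eps/2)\ge p_0-o(1)$. Finally, $\sqrt\eps$ is a constant multiple of $N^{-1/4}$.
\end{proof}

\section{Analysis of the fluid problem}\label{sec:fluid}

To prove Theorem \ref{thm:transport}, we show that every solution of the fluid problem is the state of a schedule, to which Theorem \ref{thm:wellposed} applies. For this we solve the linear equation with an arbitrary Borel threshold. The rescaling by $S$ and the use of backward characteristics follow \cite[Section 5.4]{GPF}, where the threshold is constant or lies above the support of the test function. We remove that restriction by smoothing the velocity.

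\subsection{Prescribed thresholds}\label{sub:prescribed}

Consider the standard model with $A(t)=\lambda t$ and with $\mu_0$ satisfying (F1). Fix a Borel function $\vartheta:\R_+\to[0,\infty]$ and let $\rho_s(y):=\ind{y\le\vartheta(s)}$. Put
\[
X^\vartheta(v,t):=\int_{a\wedge t}^t\rho_s(y_0+s-a)\,ds,\qquad\Phi(v,t):=\big(x_0+X^\vartheta(v,t),\,y_0+t-a\big).
\]
The schedule $\bx^\vartheta(z,t):=b\wedge X^\vartheta(v,t\wedge(a+c))$ serves exactly the present tasks of age at most $\vartheta$. By the definition of $K$, its state is
\begin{equation}\label{eq:representation}
\ang{\phi}{\bmu^\vartheta_t}=\int_{\{a\le t\}}\frac{(\phi S)(\Phi(v,t))}{S(x_0,y_0)}\,\alpha(dv).
\end{equation}

\begin{lemma}\label{lem:linear}
The function $\bmu^\vartheta$ is the unique c\`adl\`ag solution of (F1)--(F3) with threshold $\vartheta$ and initial condition $\mu_0$.
\end{lemma}

\begin{proof}
Continuity and (F1) are immediate from \eqref{eq:representation}. For each $v$, the function $t\mapsto S(\Phi(v,t))$ is locally Lipschitz on $[a,\infty)$. Its derivative is $-(\rho_th^x+h^y)S$, evaluated at $\Phi(v,t)$, almost everywhere. This remains true after the curve leaves $U$, since it never returns. So the integral in (F2) is at most $\alpha(a\le t)$. Differentiating $(\varphi_tS)(\Phi(v,t))$ and integrating over time and types gives (F3).

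Conversely, let $\bmu$ be any solution. If $\psi\in C_c^1(\R_+\times U)$, then the hazard rates cancel in (F3) with $\varphi=\psi/S$, and we get
\begin{equation}\label{eq:rescaled}
\ang{\frac{\psi_t}{S}}{\bmu_t}=\ang{\frac{\psi_0}{S}}{\mu_0}+\lambda\int_0^t\psi_s(0,0)\,ds+\int_0^t\ang{\frac{(\partial_s+\rho_s\partial_x+\partial_y)\psi_s}{S}}{\bmu_s}ds.
\end{equation}
Fix $t>0$ and $\phi\in C_c^1(U)$. The points of $\R_+^2$ that lie componentwise below some point of the support of $\phi$ form a compact set $B\subset U$. Choose smooth functions $\rho^n:\R^2\to[0,1]$ such that $\rho_s^n(y)\to\rho_s(y)$ for Lebesgue-almost all $(s,y)\in\R_+^2$. For $s\le t$, let
\[
\psi^n_s(x,y):=\phi\left(x+\int_s^t\rho^n_\tau(y+\tau-s)\,d\tau,\ y+t-s\right).
\]
This function vanishes for $(x,y)\notin B$, and we extend it beyond time $t$ to an element of $C_c^1(\R_+\times U)$. On $[0,t]$,
\[
(\partial_s+\rho_s^n\partial_x+\partial_y)\psi^n_s=0\quad\text{and}\quad|\partial_x\psi_s^n|\le\|\partial_x\phi\|_\infty.
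\]
So the last term of \eqref{eq:rescaled} is bounded in absolute value by
\[
\frac{\|\partial_x\phi\|_\infty}{\min_BS}\int_0^t\ang{|\rho_s-\rho_s^n|}{\bmu_s}ds.
\]
This tends to zero by (F1) and dominated convergence, since the total mass of a c\`adl\`ag function is locally bounded.

By Fubini's theorem, $\rho^n\to\rho$ almost everywhere along almost every line of slope one. The $y$-marginal of $\mu_0$ is absolutely continuous, so the other two terms of \eqref{eq:rescaled} converge as well. We obtain
\[
\ang{\frac\phi S}{\bmu_t}=\int_{\{a\le t\}}\frac{\phi(\Phi(v,t))}{S(x_0,y_0)}\,\alpha(dv).
\]
Replacing $\phi$ by $\phi S$ shows that $\bmu_t$ and $\bmu_t^\vartheta$ agree on $C_c^1(U)$. Both are carried by $U$, so they are equal.
\end{proof}

\subsection{Existence and uniqueness of solutions}

\begin{proof}[Proof of Theorem \ref{thm:transport}]
Let $\bmu$ solve the fluid problem, and let $\vartheta$ be the Borel function \eqref{eq:feedback}. By Lemma \ref{lem:linear}, $\bmu$ is the state of $\bx^\vartheta$. This schedule is ordered for LCFS, because the tasks that it serves are younger than those that wait. Since the $y$-marginal has no atoms,
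\begin{equation}\label{eq:fill}
\bmu_t(y\le\vartheta(t))=1\wedge\bmu_t(\R_+^2).
\end{equation}
Thus the defect is zero, and $\bx^\vartheta$ is the solution of Theorem \ref{thm:wellposed}. This proves uniqueness.

For existence, let $\bx$ be the solution of Theorem \ref{thm:wellposed}, let $\bmu$ be its state, and define $\vartheta$ by \eqref{eq:feedback}. The $y$-marginal of $\bmu_t$ is dominated by a shift of that of $\mu_0$ plus $\lambda$ times Lebesgue measure. So \eqref{eq:fill} holds again. The ages at most $\vartheta(t)$ correspond to a lower set of ranks. By Lemma \ref{lem:levels}, almost all present tasks with such ages have rate one, and almost all other tasks have rate zero, for almost every $t$. Hence $\bx=\bx^\vartheta$ almost everywhere, and $\bmu$ solves the fluid problem by Lemma \ref{lem:linear}. The convergence of $\bmu^N$ follows from Lemma \ref{lem:standard} and Theorem \ref{thm:limit}(b).

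Finally, the arrivals are the tasks with $p<0$, which again defines a lower set. By Lemma \ref{lem:levels}, the restriction of $\bx$ to them is the solution without initial tasks. Thus $\bmu_t-\bnu_t$ is the state of the initial tasks. Its mass is at most $\Lambda(a=0,c>t)$, which is the integral in the statement and tends to zero.
\end{proof}

\subsection{Long-term behavior}

\begin{proof}[Proof of Theorem \ref{thm:longrun}]
Let $\sigma:=b\wedge c\wedge y_*$ and $\varrho:=\lambda E[\sigma]$. Then $\varrho\le1$, with equality if $y_*<\infty$. Put $w:=0$ for LCFS and LAS, and $w:=(c-y_*)^+$ for EDF. In all cases $w+\sigma\le c$.

Consider the schedule that serves each task at unit rate during $[a+w,a+w+\sigma)$. Under this schedule, a present task is served exactly when:
\begin{itemize}
\item its age is less than $y_*$, for LCFS;
\item its attained service is less than $y_*$, for LAS;
\item its remaining patience is at most $y_*$, for EDF.
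\end{itemize}
So the schedule is ordered for $\Lambda^N$. Let $\hat R_t$ be its total rate. Its defect is at most $|\hat R_t-1|$ if $y_*<\infty$, and equals $(\hat R_t-1)^+$ if $y_*=\infty$. In both cases the defect is at most
\[
|\hat R_t-\varrho|=2(\hat R_t-\varrho)^++\varrho-\hat R_t.
\]
For each $k$, we have $N\int_0^t\hat R_s\,ds\ge\sum_i\sigma_i\ind{a_i\le t-k,\,c_i\le k}$. The elementary renewal theorem, followed by $k\to\infty$, gives $\liminf_{t\to\infty}t^{-1}\int_0^tE[\hat R_s]\,ds\ge\varrho$. Hence Proposition \ref{prop:contraction} yields
\[
\lambda\mathcal E_N\le2\sup_{t\ge0}E(\hat R_t-\varrho)^+.
\]
For Poisson arrivals, $N\hat R_t$ is Poisson with mean at most $N\varrho$. The right-hand side is then at most $E|\mathcal P(N\varrho)-N\varrho|/N\le\gamma_N$, by \eqref{eq:poisson}.

For renewal arrivals, fix $h>0$. Let $f_j$ be the probability that $[w,w+\sigma)$ meets $[jh,(j+1)h)$, so that $h\sum_jf_j\le E[\sigma]+2h$. Let $n_j$ be the number of tasks with $t-a_i\in[jh,(j+1)h)$. It is stochastically smaller than $n_*:=1+\#\{i:\zeta_i\le Nh\}$. Given the arrivals, $\hat R_t$ has mean at most $N^{-1}\sum_jf_jn_j$ and variance at most $N^{-2}\sum_jf_jn_j$. Therefore, for all $t$,
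\[
E(\hat R_t-\varrho)^+\le\Big(\frac{E[n_*]}{N^2}\sum_jf_j\Big)^{1/2}+E\Big(\frac{n_*}{N}-\lambda h\Big)^+\sum_jf_j+2\lambda h.
\]
Since $n_*/N\to\lambda h$ in $L^1$, the right-hand side tends to $2\lambda h$ as $N\to\infty$. Letting $h\to0$ completes the proof.
\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{app}

Below, $\alpha^N$ is the marginal of $\Lambda^N$ on $V$, and $Kf(v):=\int f(v,b,c)K(v,db,dc)$. If $f$ is bounded and vanishes on $\{a>T\}$, then Assumption \ref{ass:2}(a) gives
\begin{equation}\label{eq:conditional}
E\big[\ang{f}{\Lambda^N}\mid\text{types}\big]=\ang{Kf}{\alpha^N},\qquad\operatorname{Var}\big(\ang{f}{\Lambda^N}\mid\text{types}\big)\le\frac{\|f\|_\infty^2\,\alpha^N(a\le T)}{N}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:standard}]
By Definition \ref{def:standard}, $\alpha^N\to\alpha$ in probability on each set $\{a\le T\}$. The kernel is constant on $(0,\infty)$. By dominated convergence, it is continuous at each $(x,y)\in U$ with $G(b=x)=G(c=y)=0$. Under either hypothesis, this covers $\alpha$-almost all types. So $Kf$ is almost everywhere continuous when $f$ is bounded and continuous. Applying \eqref{eq:conditional} to a countable convergence-determining class gives Assumption \ref{ass:1}(a). Copying $b$ or $c$ into the type is a continuous map, so it preserves this property.

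Neither $dA$ nor the $y$-marginal of $\mu_0$ has atoms. By Fubini's theorem, $a+c$ has no atoms under $\Lambda$ either. This gives Assumption \ref{ass:2}(c). It also shows that $p$ is constant or has no atoms for each rule in the table, which gives Assumption \ref{ass:1}(b). Finally, Assumption \ref{ass:2}(d) holds for arrivals by hypothesis, and for initial tasks because $b$ then has no atoms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renewal}]
The renewal measure $\Upsilon(B):=E\#\{i\ge1:\zeta_i\in B\}$ is absolutely continuous, so $E[\Lambda^N]\ll\Lambda$. We use the following consequence of Stone's decomposition \cite{St,Sg}: if the increments have a density, mean $1/\lambda$ and finite variance, then $\Upsilon(ds)-\lambda\,ds$ has finite total variation $C$ on $\R_+$.

Let $f$ be as in the definition of $\Delta_N$. By \eqref{eq:conditional}, it suffices to bound $E|\ang{Kf}{\alpha^N}-\ang{Kf}{\alpha}|$ uniformly in $f$. The initial types are independent samples, so they contribute $O(N^{-1/2})$. For the arrivals, let
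\[
g(s):=Kf(s/N),\qquad\Sigma:=\sum_ig(\zeta_i),\qquad\bar g:=\lambda\int_0^\infty g(s)\,ds\le\lambda Nt.
\]
Then $|E[\Sigma]-\bar g|\le C$. Replacing first the inner and then the outer renewal measure by $\lambda\,ds$, we get
\begin{align*}
E[\Sigma^2]&=\int g^2\,d\Upsilon+2\int g(s)\int g(s+u)\,\Upsilon(du)\,\Upsilon(ds)\\
&\le(1+2C)(\lambda Nt+C)+2C\lambda Nt+\bar g^2.
\end{align*}
Hence $E(\Sigma-\bar g)^2=O(N)$ uniformly in $f$. The arrivals therefore contribute $E|\Sigma-\bar g|/N=O(N^{-1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} R. Atar, A. Biswas and H. Kaspi, ``Law of large numbers for the many-server earliest-deadline-first queue,'' \emph{Stochastic Process. Appl.}, vol. 128, 2018. arXiv:1610.03218.

\bibitem{ABKR} R. Atar, A. Biswas, H. Kaspi and K. Ramanan, ``A Skorokhod map on measure-valued paths with applications to priority queues,'' \emph{Ann. Appl. Probab.}, vol. 28, 2018. arXiv:1604.04874.

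\bibitem{AVZ} A. Aveklouris, M. Vlasiou and B. Zwart, ``A fluid model of an electric vehicle charging network,'' arXiv:2004.05637, 2020.

\bibitem{CT} M. G. Crandall and L. Tartar, ``Some relations between nonexpansive and order preserving mappings,'' \emph{Proc. Amer. Math. Soc.}, vol. 78, 1980.

\bibitem{FGP} A. Ferragut, D. Goldsztajn and F. Paganini, work on stationary fluid models of partial service queues, 2025, cited as described in \cite[Section 1.1]{GPF}.

\bibitem{GPF} D. Goldsztajn, F. Paganini and A. Ferragut, ``Measure-valued fluid limits for partial service queues with correlated patience and service times,'' arXiv:2608.23756, 2026.

\bibitem{GRZ} H. C. Gromoll, P. Robert and B. Zwart, ``Fluid limits for processor-sharing queues with impatience,'' \emph{Math. Oper. Res.}, vol. 33, 2008.

\bibitem{KangR} W. Kang and K. Ramanan, ``Fluid limits of many-server queues with reneging,'' \emph{Ann. Appl. Probab.}, vol. 20, pp. 2204--2260, 2010.

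\bibitem{KR} H. Kaspi and K. Ramanan, ``Law of large numbers limits for many-server queues,'' \emph{Ann. Appl. Probab.}, vol. 21, pp. 33--114, 2011.

\bibitem{L} E. Loeser, ``Fluid and diffusion approximation of a multiclass proportional processor sharing queue with reneging and general distributions,'' arXiv:2609.06616, 2026.

\bibitem{MP} P. Moyal and O. Perry, ``Many-server limits for service systems with dependent service and patience times,'' \emph{Queueing Syst.}, vol. 100, 2022.

\bibitem{PF} ``Proportional fairness at departure: asymptotically optimal electric vehicle charging,'' preprint, arXiv:2612.44775.

\bibitem{Sg} M. S. Sgibnev, ``Stone's decomposition of the renewal measure via Banach-algebraic techniques,'' \emph{Proc. Amer. Math. Soc.}, vol. 130, pp. 2425--2430, 2002.

\bibitem{St} C. Stone, ``On absolutely continuous components and renewal theory,'' \emph{Ann. Math. Statist.}, vol. 37, 1966.

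\bibitem{Sz} A.-S. Sznitman, ``Topics in propagation of chaos,'' in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math., vol. 1464, Springer, 1991.

\bibitem{YW} T. Yamada and S. Watanabe, ``On the uniqueness of solutions of stochastic differential equations,'' \emph{J. Math. Kyoto Univ.}, vol. 11, 1971.

\end{thebibliography}

\end{document}
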